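\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{applem}{Lemma}[section]
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A Short Proof of Finite-Sample State Evolution for\\
Approximate Message Passing with Sliding-Window Denoisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximate message passing (AMP) estimates a signal from noisy linear measurements, and a scalar recursion called state evolution predicts its loss. For sliding-window denoisers and Markov random field signals, a theorem of Ma, Rush, and Baron bounds the probability of an $\e$-deviation from this prediction by $Ke^{-\kappa n\e^2}$, where $n$ is the number of measurements.

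We give a short, self-contained proof. Triangularizing the measurement matrix along the iterates leaves a single Gaussian matrix with a few columns. After one uniform law of large numbers for that matrix, the theorem follows from a deterministic induction on two quantities. No covariance between iterations is computed, so none has to be invertible. We recover the theorem in full on one- and two-dimensional lattices. On three-dimensional lattices we show that the printed statement fails for very small $\e$ because of an edge effect. There we prove it down to the smallest possible order of $\e$, and we prove it for all $\e$ once the Onsager term accounts for the edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\beta$ be an unknown array indexed by the lattice $\Gamma=\{1,\ldots,N\}^p$, where $p\in\{1,2,3\}$, and suppose that we observe
\begin{equation}\label{eq:model}
y=A\beta+w\in\R^n .
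\end{equation}
Here arrays are identified with vectors, $A$ is a known Gaussian matrix, $w$ is noise, and $\delta=n/|\Gamma|\in(0,\infty)$ is fixed.

Approximate message passing (AMP) \cite{DMM} estimates $\beta$ by repeatedly denoising an array that behaves like $\beta$ plus white Gaussian noise. The variance of that noise is given by state evolution. Bayati and Montanari \cite{BM} proved this asymptotically for separable denoisers, using the conditioning method of Bolthausen \cite{Bolt}. Rush and Venkataramanan \cite{RV} obtained exponential concentration, and Berthier \emph{et al.}\ \cite{BMN} obtained the asymptotic result for non-separable denoisers. Our subject is the theorem of Ma, Rush, and Baron \cite[Theorem 1]{MRB}, which gives exponential concentration for sliding-window denoisers and Markov random field (MRF) signals. Its proof, which builds on \cite{RV}, carries eight groups of concentration statements through an induction. They control the inner products between iterates and the inverses of two Gram matrices.

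Two more direct approaches have since appeared, both based on orthonormalizing the iterates, as in Lu \cite{Lu}. The first compares AMP with a Gaussian process through the Cholesky factor of its covariance across iterations \cite{CLO,Reeves}. The coupling of Reeves \cite{Reeves} is the simplest earlier route we know to the rate $e^{-\kappa n\e^2}$ for non-separable denoisers. It is formulated for symmetric matrices, and its constants depend on the condition number of that covariance. To apply it here, one must also symmetrize the problem, account for the empirical Onsager coefficient, and control the covariance as a function of the random signal and noise. The second approach, due to Li and Wei \cite{LW22,LW24} (see also \cite{CSX}), writes each iterate as a combination of Gaussian vectors with random coefficients, plus a residual. It then uses concentration uniformly over the coefficients. Those works treat separable denoisers and a growing number of iterations, and their bounds contain logarithmic factors.

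We take the idea of uniformity over the coefficients from Li and Wei, and combine it with a choice of basis that makes $A$ triangular. This simplifies the analysis in three ways. (\emph{i}) For rectangular matrices, \cite{MRB,LW24,CSX} approximate the iterates by Gaussian vectors in both $\R^n$ and $\R^\Gamma$, with two interacting sequences of errors. Here nothing is approximated by a Gaussian in $\R^n$, and there is one error sequence, of fixed dimension. (\emph{ii}) Unlike \cite{MRB,CLO,Reeves}, we never introduce a covariance across iterations, so there is no matrix to invert, factor, or perturb. (\emph{iii}) We analyze the algorithm itself, with no auxiliary recursion and no bound on the operator norm of $A$. The argument relies on the residual update being linear, and we make no claim about generalized AMP or a growing number of iterations.

\subsection{Sliding-Window Denoisers and AMP Algorithm}

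\textbf{Notation:} We write $A^*$ for the transpose and $\|\cdot\|$ for the Euclidean norm of all entries of a vector or matrix. Fix an integer $k\geq0$ with $2k+1\leq N$, and let $\Lambda=\{-k,\ldots,k\}^p$ and $\Lambda_i=i+\Lambda$. For $x\in\R^\Gamma$, let $x_{(i)}$ be the restriction of $x$ to $\Lambda_i\cap\Gamma$. The same notation selects rows of a matrix. As in \cite{MRB}, the window $x_{\Lambda_i}\in\R^\Lambda$ is obtained from $x_{(i)}$ by padding the positions outside $\Gamma$ with the mean of $x_{(i)}$. It is linear in $x_{(i)}$, and
\begin{equation}\label{eq:window}
\|x_{\Lambda_i}\|^2\leq|\Lambda|\,\|x_{(i)}\|^2,\qquad
\sum_{i\in\Gamma}\|x_{(i)}\|^2\leq|\Lambda|\,\|x\|^2 .
\end{equation}

\textbf{Algorithm:} Let $\eta_s:\R^\Lambda\to\R$ be the denoiser at iteration $s$, and let $\eta_s'$ be its partial derivative in the center coordinate. Starting from $\beta^0=0$, $z^{-1}=0$, and $\lambda_0=0$, AMP computes
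\begin{align}
z^s&=y-A\beta^s+\lambda_sz^{s-1}, & x^s&=\beta^s+A^*z^s,\label{eq:amp1}\\
\beta^{s+1}_i&=\eta_s(x^s_{\Lambda_i}), & \lambda_{s+1}&=\frac1n\sum_{i\in\Gamma}\eta_s'(x^s_{\Lambda_i}).\label{eq:amp2}
\end{align}

\textbf{Edge cases:} At most $2kpN^{p-1}$ windows are padded. In such a window $x_i$ enters through the padding as well as through the center. Hence $\eta'_s(x_{\Lambda_i})$ need not be the derivative of $\eta_s(x_{\Lambda_i})$ with respect to $x_i$, and the Onsager coefficient $\lambda_{s+1}$ can be off by order $1/N$. This is within the fluctuation scale $n^{-1/2}$ when $p\leq2$, but not when $p=3$.

\subsection{Contributions and Outline}

Our main contribution is the proof of Theorem \ref{thm:main}. For $p\in\{1,2\}$, this is \cite[Theorem 1]{MRB} under weaker hypotheses. For $p=3$ we do not obtain the printed statement for every $\e$, because it is false (Proposition \ref{prop:edge}). We prove it for $\e\geq C_0/N$, and for every $\e$ after an edge correction to $\lambda_{s+1}$.

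Section \ref{sec:main} states these results. Section \ref{sec:proof} proves the theorem using a concentration lemma, which is proved in Section \ref{sec:lemproof}. The appendices state Bernstein's inequality and prove the one inequality for MRFs that we need. No result about AMP is assumed.

\section{Main Results}\label{sec:main}

\subsection{Definitions and Assumptions}\label{sec:assume}

\textbf{Definitions:} A function $\psi$ is \emph{PL(2)} with constant $L$ if $|\psi(x)-\psi(x')|\leq L(1+\|x\|+\|x'\|)\|x-x'\|$ for all $x,x'$. For a random field $\beta\in E^\Gamma$, let $\mu_i(\cdot\,|\,x)$ be the conditional law of $\beta_i$ given that $\beta$ agrees with $x$ off site $i$. The Dobrushin coefficients are
\[
C_{i,j}=\sup\big\{|\mu_i(B\,|\,x)-\mu_i(B\,|\,x')| \;:\; B\subset E\text{ measurable},\ x=x'\text{ off site }j\big\}.
\]

\textbf{Assumptions:} The signal, matrix, and noise are independent. The set $E$, the number $c^*$, the denoisers, and the noise law below do not depend on $N$.

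\emph{Signal:} The state space $E\subset\R$ is bounded, and $\max_j\sum_iC_{i,j}\leq c^*<1$. This is the transposed Dobrushin condition. Stationarity and the untransposed condition, which \cite{MRB} also assumes, are not needed.

\emph{Denoiser functions:} Both $\eta_s$ and $\eta_s'$ are Lipschitz. In particular, $\eta_s'$ is bounded.

\emph{Matrix:} $A$ has independent $\mathcal N(0,1/n)$ entries.

\emph{Noise:} $w$ has i.i.d.\ centered sub-Gaussian entries of variance $\sigma^2$.

\subsection{Performance Guarantee}

Let $Z\in\R^\Gamma$ be standard Gaussian and independent of $\beta$. State evolution starts from $\sigma_0^2=\E\|\beta\|^2/n$ and sets
\begin{equation}\label{eq:se}
\tau_s^2=\sigma^2+\sigma_s^2,\qquad
\sigma_{s+1}^2=\frac1n\sum_{i\in\Gamma}\E\Big[\big(\eta_s([\beta+\tau_sZ]_{\Lambda_i})-\beta_i\big)^2\Big].
\end{equation}
For a loss $\phi:\R^2\to\R$, the deviation from the state evolution prediction is
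\[
\Delta_t=\frac1{|\Gamma|}\sum_{i\in\Gamma}\Big(\phi(\beta_i^{t+1},\beta_i)-\E\big[\phi(\eta_t([\beta+\tau_tZ]_{\Lambda_i}),\beta_i)\big]\Big).
\]
When $\tau_s>0$, we measure the edge effect by the number
\begin{equation}\label{eq:omega}
\omega_s=\frac1n\sum_{i\in\Gamma}\E\Big[\Big(\frac{\partial}{\partial x_i}\big\{\eta_s(x_{\Lambda_i})\big\}-\eta_s'(x_{\Lambda_i})\Big)\Big|_{x=\beta+\tau_sZ}\Big].
\end{equation}
The derivative exists almost everywhere and is bounded. Only padded windows contribute, so $\omega_s=O(1/N)$. By \emph{edge-corrected AMP} we mean \eqref{eq:amp1}--\eqref{eq:amp2} with $\omega_s$ added to $\lambda_{s+1}$.

\begin{thm}\label{thm:main}
Let the assumptions of Section \ref{sec:assume} hold. Fix $t\geq0$ and a PL(2) loss $\phi$, and suppose that $\tau_0,\ldots,\tau_t\geq\tau_*>0$. There are constants $K,\kappa,C_0>0$ such that
\begin{equation}\label{eq:main}
P\big(|\Delta_t|\geq\e\big)\leq Ke^{-\kappa n\e^2}
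\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] for AMP with $p\in\{1,2\}$ and all $\e\in(0,1)$;
\item[(b)] for AMP with $p=3$ and all $\e\in[C_0/N,1)$;
\item[(c)] for edge-corrected AMP with $p\in\{1,2,3\}$ and all $\e\in(0,1)$.
\end{enumerate}
The constants depend only on $t,k,p,\delta,\tau_*,E,c^*,\phi$, the denoisers, and the noise law.
\end{thm}
\begin{proof}
The proof is given in Section \ref{sec:proof}.
\end{proof}

\textbf{\emph{Remarks}}:

(1) The hypothesis on $\tau_s$ holds for every $t$ if $\sigma>0$. It is also implied by the hypothesis $t<T^*$ of \cite{MRB}. The latter says that, for $s\leq t$, two Schur complements $(\sigma_s^\perp)^2\leq\sigma_s^2$ and $(\tau_s^\perp)^2\leq\tau_s^2$ of the covariances across iterations are at least a fixed $\hat\e>0$. One can then take $\tau_*^2=\hat\e$.

(2) One could instead read the derivative in \eqref{eq:amp2} as $\partial\{\eta_s(x_{\Lambda_i})\}/\partial x_i$ and assume that this function is Lipschitz. Under that reading \eqref{eq:main} holds for all $p$ and all $\e\in(0,1)$. The proof is that of case (c), with $\omega_s=0$.

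\subsection{An Example in Three Dimensions}

The range of $\e$ in case (b) cannot be enlarged, except for the value of $C_0$.

\begin{prop}\label{prop:edge}
Let $p=3$ and $k=\delta=1$. Let $\beta$ have i.i.d.\ uniform $\pm1$ entries, and let $w$ be standard Gaussian. Take $\eta_0(x)=x_e$ with $e=(1,0,0)$, let $\eta_1(x)$ be the center entry of $x$, and let $\phi(a,b)=ab$. Then AMP satisfies
\[
P\Big(|\Delta_1|\geq\frac1{20N}\Big)\to1\qquad\text{as }N\to\infty,
\]
whereas the right side of \eqref{eq:main} at this $\e$ is $Ke^{-\kappa N/400}\to0$.
\end{prop}
\begin{proof}
Let $D$ be the matrix of the linear map $x\mapsto(\eta_0(x_{\Lambda_i}))_{i\in\Gamma}$. Its diagonal entry is $1/|\Lambda_i\cap\Gamma|\geq1/18$ at the $N^2$ sites with $i_1=N$, and zero elsewhere. Since $\eta_0'=0$, we have $\omega_0=\operatorname{tr}(D)/n\geq1/(18N)$. Mark the edge-corrected quantities with a tilde. Both algorithms have the same $z^0=y$ and $\beta^1$, so $\tilde\beta^2-\beta^2=\omega_0A^*y$ and
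\[
\tilde\Delta_1-\Delta_1=\omega_0\cdot\tfrac1n(A\beta+w)^*A\beta .
\]
The second factor tends to $1$ in probability, because $A\beta$ and $w$ are independent standard Gaussian vectors. By Theorem \ref{thm:main}(c), $N\tilde\Delta_1\to0$ in probability. The claim follows.
\end{proof}

The example meets all the hypotheses of \cite{MRB}, including $1<T^*$ for any $\hat\e\leq1$. Indeed, $\sigma_0^2=1$, $\tau_0^2=2$, and
\[
(\tau_1^\perp)^2\geq(\sigma_1^\perp)^2=\min_{\gamma\in\R}\tfrac1n\E\|\beta-D(\beta+\tau_0Z)-\gamma\beta\|^2\geq\tfrac2n\|D\|^2\geq1 .
\]
The step affected in \cite{MRB} is the use of Stein's lemma in part (f) of Section IV-A, which treats the padded entries as independent of the center entry.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Lemma \ref{lem:cond} extracts from $A$ a Gaussian matrix $G$ with $t+2$ columns, and Lemma \ref{lem:conc} is a law of large numbers for $G$. Given these, the proof is deterministic.

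\subsection{Proof Notation}

The constants $C,K,\kappa$, and those implied by $O(\cdot)$, may change from line to line and depend only on the quantities listed in the theorem. For vectors, $O(\cdot)$ refers to the norm. Put $d=t+2$. A bound of the form \eqref{eq:main} is trivial for bounded $n\e^2$ once $K$ is large, so we may assume that $d\leq\min\{n,|\Gamma|\}$. Since $\eta_s$ is Lipschitz, $\sigma_{s+1}^2\leq C(1+\tau_s^2)$. Hence $\tau_0,\ldots,\tau_{t+1}\leq R$ for a constant $R$.

Let $q^s=\beta-\beta^s$ and $h^s=x^s-\beta$, and define $[f_s(h)]_i=\beta_i-\eta_s([\beta+h]_{\Lambda_i})$. Both algorithms satisfy $q^0=\beta$ and
\begin{equation}\label{eq:rec}
z^s=w+Aq^s+\lambda_sz^{s-1},\qquad h^s=A^*z^s-q^s,\qquad q^{s+1}=f_s(h^s).
\end{equation}

Let $G\in\R^{\Gamma\times d}$ be standard Gaussian and independent of $\beta$. A \emph{window average} is a random function of $h\in\R^\Gamma$ of the form
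\[
\Psi(h)=\frac1n\sum_{i\in\Gamma}\psi_i\big(\beta_{(i)},G_{(i)},h_{(i)}\big),
\]
where the $\psi_i$ are deterministic and PL(2) with constant at most $C$. Its \emph{mean} is the deterministic function $\bar\Psi(a)=\E[\Psi(Ga)]$ of $a\in\R^d$. By Cauchy--Schwarz, \eqref{eq:window}, and the boundedness of $E$,
\begin{equation}\label{eq:stable}
|\Psi(h)-\Psi(h')|\leq\frac Cn\big(\sqrt n+\|G\|+\|h\|+\|h'\|\big)\|h-h'\| .
\end{equation}

\subsection{Concentrating Constants}\label{sec:constants}

We use finitely many window averages. They are $\|G\|^2/n$, $\|\beta\|^2/n$, $G^*\beta/n$, and, for $0\leq s\leq t$,
\begin{align*}
S_s(h)&=\frac1n\|f_s(h)\|^2, & L_s(h)&=\frac1n\sum_{i\in\Gamma}\eta_s'([\beta+h]_{\Lambda_i}),\\
J_s(h)&=\frac1nG^*f_s(h), & \Phi(h)&=\frac1{|\Gamma|}\sum_{i\in\Gamma}\phi\big(\eta_t([\beta+h]_{\Lambda_i}),\beta_i\big),
\end{align*}
where vectors are treated coordinatewise. These are window averages because each summand is a product of two Lipschitz functions or a PL(2) function of a Lipschitz map. By \eqref{eq:window}, the Lipschitz constants and the values at zero are bounded uniformly in $i$ and $N$.

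Let $\|a\|=\tau_s$, and write $Ga=\tau_sZ$ with $Z$ standard Gaussian. Then
\begin{equation}\label{eq:means}
\bar S_s(a)=\sigma_{s+1}^2,\qquad \bar J_s(a)=-\big(\bar L_s(a)+\omega_s\big)a .
\end{equation}
The first identity is \eqref{eq:se}. For the second, note that $G-Za^*/\tau_s$ is centered and independent of $(\beta,Z)$. Gaussian integration by parts in each $Z_i$ therefore gives
\[
n\bar J_s(a)=\frac a{\tau_s}\sum_{i\in\Gamma}\E\big[Z_i[f_s(\tau_sZ)]_i\big]
=a\sum_{i\in\Gamma}\E\Big[\frac{\partial[f_s]_i}{\partial h_i}(\tau_sZ)\Big],
\]
and the last sum equals $-n(\bar L_s(a)+\omega_s)$ by \eqref{eq:omega}. Finally, $\Delta_t=\Phi(h^t)-\bar\Phi(a)$ for every $a$ with $\|a\|=\tau_t$.

\subsection{Conditional Distribution Lemma}

The next lemma is Bartlett's triangular decomposition \cite{Bartlett}, carried out in the directions chosen by the algorithm. Adaptive forms of that decomposition are known from lower bounds for matrix-vector queries \cite{BHSW,Amsel}. The device of filling in missing directions with independent Gaussians appears in \cite{LW22,Reeves}.

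\begin{lem}\label{lem:cond}
On an enlarged probability space there are random matrices $U=[u_0|\cdots|u_{t+1}]\in\R^{n\times d}$, $V=[v_0|\cdots|v_{t+1}]\in\R^{\Gamma\times d}$, and $G\in\R^{\Gamma\times d}$ with the following properties.
\begin{enumerate}
\item[(a)] The vectors $u_0,\ldots,u_{t+1}$ are orthonormal, their span contains $z^0,\ldots,z^t$, and $w=\|w\|u_0$.
\item[(b)] The vectors $v_1,\ldots,v_{t+1}$ are orthonormal, their span contains $q^0,\ldots,q^t$, and $v_0=0$.
\item[(c)] $G$ is standard Gaussian and independent of $\beta$. The matrix $W=\sqrt n(A^*U-V)$ satisfies
\[
P\big(\|W-G\|\geq\e\sqrt n\big)\leq Ke^{-\kappa n\e^2}\qquad\text{for }\e\in(0,1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $X=\sqrt nA$, $\sP_j=I-\sum_{l\leq j}u_lu_l^*$, and $\sQ_j=I-\sum_{l\leq j}v_lv_l^*$. Set $u_0=w/\|w\|$, $v_0=0$, and, for $1\leq j\leq t+1$,
\[
v_j=\frac{\sQ_{j-1}q^{j-1}}{\|\sQ_{j-1}q^{j-1}\|},\qquad
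u_j=\frac{\sP_{j-1}Xv_j}{\rho_j},\qquad \rho_j=\|\sP_{j-1}Xv_j\| .
\]
If a vector to be normalized is zero, normalize instead the first nonzero column of $I$, $\sQ_{j-1}$, or $\sP_{j-1}$, respectively. The span of $v_1,\ldots,v_j$ contains $q^0,\ldots,q^{j-1}$. The span of $u_0,\ldots,u_j$ contains $w,Av_1,\ldots,Av_j$, and hence also $z^0,\ldots,z^{j-1}$ by \eqref{eq:rec}. This proves (a) and (b), and shows that $\sP_jX=\sP_jX\sQ_j$.

Take standard Gaussian vectors $\xi_0,\ldots,\xi_{t+1}\in\R^\Gamma$, independent of each other and of $(A,\beta,w)$. Let $G$ have columns
\[
g_j=\sQ_jX^*u_j+(I-\sQ_j)\xi_j .
\]
For $j\geq-1$, let $\F_j$ be generated by $\beta$, $w$, and $u_l,v_l,X^*u_l,\xi_l$ for $0\leq l\leq j$. By the inclusions above, the products $Aq^s$ and $A^*z^s$ with $s<j$ do not change if $A$ is replaced by $(I-\sP_j)A$, which is $\F_j$-measurable. Running \eqref{eq:rec} with that matrix shows that $q^j$, and hence $v_{j+1}$, is $\F_j$-measurable.

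We prove by induction on $j\geq0$ that
\begin{itemize}
\item $g_j$ is standard Gaussian and independent of $\F_{j-1}$;
\item given $\F_j$, the matrix $\sP_jX$ has the law of $\sP_j\tilde X\sQ_j$, where $\tilde X$ is an independent standard Gaussian matrix.
\end{itemize}
We use only that the components of a standard Gaussian in fixed orthogonal subspaces are independent standard Gaussians in those subspaces. For $j=0$, condition on $\F_{-1}$ and split $X=u_0g_0^*+\sP_0X$. For $j\geq1$, split twice:
\[
\sP_{j-1}X=\rho_ju_jv_j^*+\sP_{j-1}X\sQ_j,\qquad
\sP_{j-1}X\sQ_j=u_j(\sQ_jX^*u_j)^*+\sP_jX .
\]
Condition first on $\F_{j-1}$, which fixes $v_j$. The two terms of the first splitting are then independent, and $\rho_j^2\sim\chi^2_{n-j}$ because $\sP_{j-1}$ has rank $n-j$. Condition next on $\rho_ju_j$, which fixes $u_j$. The two terms of the second splitting are then independent, with $\sQ_jX^*u_j\sim\mathcal N(0,\sQ_j)$ and $\sP_jX$ distributed as $\sP_j\tilde X\sQ_j$. This gives the first claim. Multiplying the first splitting by $u_j^*$ and transposing gives
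\begin{equation}\label{eq:row}
X^*u_j=\rho_jv_j+\sQ_jX^*u_j .
\end{equation}
Thus $\F_j$ is generated by $\F_{j-1}$, $\rho_ju_j$, $\sQ_jX^*u_j$, and $\xi_j$, which gives the second claim.

Since $g_j$ is $\F_j$-measurable, $G$ is standard Gaussian and independent of $\beta$. Column $0$ of $W-G$ is zero. By \eqref{eq:row}, column $j\geq1$ is $(\rho_j-\sqrt n)v_j-(I-\sQ_j)\xi_j$. We have $|\rho_j-\sqrt n|\leq|\rho_j^2-n|/\sqrt n$ and $\|(I-\sQ_j)\xi_j\|^2\sim\chi^2_j$ with $j\leq t+1$. So (c) follows from Lemma \ref{lem:bern} and a union bound.
\end{proof}

\subsection{Main Concentration Lemma}

\begin{lem}\label{lem:conc}
For every window average $\Psi$ and every $\e\in(0,1)$,
\[
P\Big(\sup_{\|a\|\leq R}|\Psi(Ga)-\bar\Psi(a)|\geq\e\Big)\leq Ke^{-\kappa n\e^2}.
\]
\end{lem}

This statement does not involve the algorithm. It is proved in Section \ref{sec:lemproof}.

\subsection{Proof of Theorem \ref{thm:main}}

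\begin{proof}
\textbf{Step 1: Exact identities.} Take $U,V,G,W$ from Lemma \ref{lem:cond}. For $0\leq s\leq t$ define the following vectors in $\R^d$, with $a^{-1}=0$:
\[
a^s=\frac{U^*z^s}{\sqrt n},\qquad
b^s=\frac{U^*w+V^*q^s}{\sqrt n},\qquad
r^s=\frac{W^*q^s}n+\lambda_sa^{s-1}.
\]
The vector $U^*w$ is supported on coordinate $0$, and $v_0=0$. Hence $\|b^s\|^2=(\|w\|^2+\|q^s\|^2)/n$ and $\sqrt nVb^s=q^s$. Substitute $A^*U=V+W/\sqrt n$ and $z^s=\sqrt nUa^s$ into the first two equations of \eqref{eq:rec}, after multiplying the first by $U^*$. They become
\begin{equation}\label{eq:exact}
a^s=b^s+r^s,\qquad h^s=Wa^s+\sqrt n\,Vr^s .
\end{equation}
The task is now to show that $r^s$ stays small.

\textbf{Step 2: The good event.} Let $\e\in(0,1)$. For AMP without the edge correction, assume also that $\e\geq1/N$, so that $\omega_s=O(\e)$. Let $\mathcal G$ be the event that
\[
\|W-G\|\leq\e\sqrt n,\qquad \big|\|w\|^2/n-\sigma^2\big|\leq\e,\qquad
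\sup_{\|a\|\leq R}|\Psi(Ga)-\bar\Psi(a)|\leq\e
\]
for each $\Psi$ listed in Section \ref{sec:constants}. Lemmas \ref{lem:cond}, \ref{lem:conc}, and \ref{lem:bern} give $P(\mathcal G^c)\leq Ke^{-\kappa n\e^2}$. From now on we work on $\mathcal G$, where in particular $\|G\|=O(\sqrt n)$.

\textbf{Step 3: Induction.} We show that, for $0\leq s\leq t$,
\begin{equation}\label{eq:ind}
\|q^s\|^2/n=\sigma_s^2+O(\e)\qquad\text{and}\qquad r^s=O(\e).
\end{equation}
For $s=0$ we have $q^0=\beta$ and $r^0=G^*\beta/n+O(\e)$. So \eqref{eq:ind} holds, because $\|\beta\|^2/n$ and $G^*\beta/n$ have means $\sigma_0^2$ and $0$.

Assume \eqref{eq:ind} for some $s\leq t$. Then $\|b^s\|^2=\tau_s^2+O(\e)$. Since $\tau_s\geq\tau_*$, the first identity in \eqref{eq:exact} gives $\|a^s\|=\tau_s+O(\e)$. Choose $\hat a$ with $\|\hat a\|=\tau_s$ and $a^s-\hat a=O(\e)$. By the second identity,
\[
\|h^s-G\hat a\|\leq\|W-G\|\,\|a^s\|+\|G\|\,\|a^s-\hat a\|+\sqrt n\,\|r^s\|=O(\e\sqrt n).
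\]
The vector $\hat a$ depends on $G$, but the bounds defining $\mathcal G$ hold for all $\|a\|\leq R$ at once. With \eqref{eq:stable}, we conclude that every listed $\Psi$ satisfies
\begin{equation}\label{eq:transfer}
\Psi(h^s)=\bar\Psi(\hat a)+O(\e).
\end{equation}

If $s<t$, apply \eqref{eq:transfer} to $S_s$, $J_s$, and $L_s$, and use \eqref{eq:means}. This gives $\|q^{s+1}\|^2/n=S_s(h^s)=\sigma_{s+1}^2+O(\e)$, and then
\[
r^{s+1}=J_s(h^s)+\lambda_{s+1}\hat a+O(\e)
=\big(\lambda_{s+1}-L_s(h^s)-\omega_s\big)\hat a+O(\e).
\]
The coefficient of $\hat a$ is $-\omega_s=O(\e)$ for AMP and $0$ for edge-corrected AMP. This proves \eqref{eq:ind} for $s+1$.

If $s=t$, apply \eqref{eq:transfer} to $\Phi$. It gives $|\Delta_t|<C_0\e$ on $\mathcal G$, for a constant $C_0\geq1$. Replacing $\e$ by $\e/C_0$ proves case (c), and proves \eqref{eq:main} for AMP whenever $\e\geq C_0/N$, which includes case (b). In the remaining part of case (a), $p\leq2$ and $\e<C_0/N$. Then $n\e^2\leq\delta C_0^2$, so \eqref{eq:main} holds after increasing $K$.
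\end{proof}

\section{Proof of Lemma \ref{lem:conc}}\label{sec:lemproof}

We bound the moments of a single sum and then apply Kolmogorov's chaining argument. Write $\|Y\|_{L^m}=(\E|Y|^m)^{1/m}$, and let $2d\leq m\leq n$.

\subsection{Step 1: A single sum}

Let $Y_i$ be a function of $(\beta_{(i)},G_{(i)})$ with $|Y_i|\leq B(1+\|G_{(i)}\|^2)$, for each $i\in\Gamma$. We claim that
\begin{equation}\label{eq:single}
\Big\|\sum_{i\in\Gamma}(Y_i-\E Y_i)\Big\|_{L^m}\leq CB\sqrt{mn}.
\end{equation}
Let $Y_i'=\E[Y_i\,|\,\beta]$, which is a function of $\beta_{(i)}$ bounded by $CB$. As in \cite{MRB}, divide $\Gamma$ into its $|\Lambda|$ residue classes modulo $2k+1$. The windows within a class are disjoint. Given $\beta$, the variables $Y_i-Y_i'$ in one class are therefore independent, centered, and sub-exponential on the scale $CB$. Applying Lemma \ref{lem:bern} to each class gives $\|\sum_i(Y_i-Y_i')\|_{L^m}\leq CB(\sqrt{mn}+m)$.

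Changing one entry of $\beta$ affects at most $|\Lambda|$ of the $Y_i'$, so it changes $\sum_iY_i'$ by at most $CB$. Lemma \ref{lem:dob} gives $\|\sum_i(Y_i'-\E Y_i)\|_{L^m}\leq CB\sqrt{mn}$. Since $m\leq n$, \eqref{eq:single} follows.

\subsection{Step 2: The supremum}

Let $\Xi(a)=\Psi(Ga)-\bar\Psi(a)$, which is continuous in $a$. Subtracting constants, we may assume that $\psi_i(0)=0$. The PL(2) property bounds the $i$th summand of $\Psi(0)$ by $C(1+\|G_{(i)}\|^2)$. For $\|a\|,\|a'\|\leq R$, it bounds the difference between the $i$th summands of $\Psi(Ga)$ and $\Psi(Ga')$ by $C\|a-a'\|(1+\|G_{(i)}\|^2)$. Hence \eqref{eq:single} gives
\[
\|\Xi(0)\|_{L^m}\leq C\sqrt{m/n},\qquad
\|\Xi(a)-\Xi(a')\|_{L^m}\leq C\|a-a'\|\sqrt{m/n}.
\]
Let $\mathcal A_j$ be a $2^{-j}R$-net of the ball $\{\|a\|\leq R\}$ with at most $(3\cdot2^j)^d$ points, where $\mathcal A_0=\{0\}$. For $a\in\mathcal A_j$, let $\pi_j(a)$ be a nearest point of $\mathcal A_{j-1}$. By continuity,
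\[
\sup_{\|a\|\leq R}|\Xi(a)|\leq|\Xi(0)|+\sum_{j\geq1}\max_{a\in\mathcal A_j}|\Xi(a)-\Xi(\pi_j(a))| .
\]
The $L^m$ norm of a maximum of $M$ variables is at most $M^{1/m}$ times the largest of their norms. Since $d/m\leq1/2$,
\[
\Big\|\sup_{\|a\|\leq R}|\Xi(a)|\Big\|_{L^m}\leq C\sqrt{m/n}\sum_{j\geq0}(3\cdot2^j)^{1/2}2^{-j}\leq C_1\sqrt{m/n}
\]
for a constant $C_1\geq1$. Take $m=n\e^2/(eC_1)^2\leq n$. If $m\geq2d$, Markov's inequality bounds the probability in the lemma by $e^{-m}$. If $m<2d$, that probability is trivially at most $e^{2d}e^{-m}$. This proves the lemma with $K=e^{2d}$ and $\kappa=(eC_1)^{-2}$. \qed

\appendices

\section{A Concentration Lemma}

\begin{applem}[Bernstein's inequality {\cite[Theorem 2.8.1]{Ver}}]\label{lem:bern}
Let $Y_1,\ldots,Y_l$ be independent and centered, with $\E e^{|Y_i|/B}\leq2$. For a universal constant $c>0$ and all $x\geq0$,
\[
P\Big(\Big|\sum_{i=1}^lY_i\Big|\geq x\Big)\leq2\exp\Big(-c\min\Big\{\frac{x^2}{lB^2},\frac xB\Big\}\Big).
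\]
\end{applem}
Integrating the tail gives $\|\sum_iY_i\|_{L^m}\leq CB(\sqrt{ml}+m)$ for $m\geq1$. The lemma applies in particular to centered squares of sub-Gaussian variables.

\section{Concentration with Dependencies}

The following inequality is a version of K\"ulske's \cite[Theorem 1]{Kulske}, which \cite{MRB} quotes. For completeness we prove it by Chatterjee's exchangeable pair method \cite{Chatterjee}.

\begin{applem}\label{lem:dob}
Let $\beta$ be as in Section \ref{sec:assume}, and let $F:E^\Gamma\to\R$ be a measurable function that changes by at most $B$ when one coordinate is changed. Then, for $x\geq0$,
\[
P\big(|F(\beta)-\E F(\beta)|\geq x\big)\leq2\exp\Big(-\frac{(1-c^*)x^2}{|\Gamma|B^2}\Big).
\]
Consequently, $\|F(\beta)-\E F(\beta)\|_{L^m}\leq CB\sqrt{mn}$ for $m\geq1$.
\end{applem}
\begin{proof}
Assume that $\E F(\beta)=0$. Let $\osc_jF$ be the largest change in $F$ caused by changing coordinate $j$. Let $M_i$ be the operator that averages coordinate $i$ against $\mu_i$, and put $M=|\Gamma|^{-1}\sum_iM_i$. We have $\osc_i(M_iF)=0$. For $j\neq i$, changing coordinate $j$ first in $F$ and then in $\mu_i$ gives $\osc_j(M_iF)\leq\osc_jF+C_{i,j}\osc_iF$. Averaging over $i$ and iterating, we obtain
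\[
\max_j\osc_j(M^lF)\leq\Big(1-\frac{1-c^*}{|\Gamma|}\Big)^lB .
\]
Each $M^lF$ has mean zero, so it is bounded by the sum of its oscillations. Thus $H=|\Gamma|^{-1}\sum_{l\geq0}M^lF$ converges uniformly. It satisfies $\osc_jH\leq B/(1-c^*)$ and $F=\sum_i(H-M_iH)$.

Let $\beta^{[i]}$ be $\beta$ with coordinate $i$ resampled from $\mu_i$, so that $(\beta,\beta^{[i]})$ is exchangeable. Put $g(\theta)=\E e^{\theta F(\beta)}$. For $\theta\geq0$, the inequality $|e^u-e^v|\leq|u-v|(e^u+e^v)/2$ gives
\[
g'(\theta)=\frac12\sum_{i\in\Gamma}\E\Big[\big(H(\beta)-H(\beta^{[i]})\big)\big(e^{\theta F(\beta)}-e^{\theta F(\beta^{[i]})}\big)\Big]
\leq\frac{|\Gamma|B^2\theta}{2(1-c^*)}\,g(\theta).
\]
Hence $\log g(\theta)\leq|\Gamma|B^2\theta^2/(4(1-c^*))$. The Chernoff bound for $F$ and $-F$ gives the tail estimate, and integrating it gives the moment estimate.
\end{proof}

\end{document}
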